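\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cC{\mathcal{C}} \newcommand\cG{\mathcal{G}}
\newcommand\cK{\mathcal{K}} \newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}} \newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}} \newcommand\cT{\mathcal{T}}
\newcommand\cU{\mathcal{U}} \newcommand\cV{\mathcal{V}}
\newcommand\cX{\mathcal{X}} \newcommand\cY{\mathcal{Y}}
\renewcommand\AA{\mathbb{A}} \newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}} \newcommand\fm{\mathfrak{m}}
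\newcommand\gm{\mathbb{G}_{\mathrm m}}
\newcommand\Mbar{\overline{\mathcal M}}
\newcommand\Mtilde{\widetilde{\mathcal M}}
\newcommand\Ctilde{\widetilde{\mathcal C}}
\newcommand\sHom{\mathcal{H}om}
\DeclareMathOperator{\Spec}{Spec} \DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym} \DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End} \DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\coker}{coker} \DeclareMathOperator{\GL}{GL}

\begin{document}

\title{The contraction morphism for Cohen--Macaulay curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pernice proved that contraction embeds the stack of $(n+1)$-pointed $A_r$-stable curves as an open substack of the universal $n$-pointed curve. We construct a projective contraction morphism for all Cohen--Macaulay curves and any number of marked points, over $\ZZ$, and we describe it explicitly. It follows that every modular compactification of $\cM_{g,n}$ is dominated by one whose marked points are smooth and distinct. We also determine the curves for which the analogous contraction of vector bundles is proper. In rank at least three they are the seminormal curves, and in rank two ordinary cusps are allowed as well.
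\end{abstract}

\maketitle

\section*{Introduction}

Much of what is known about $\Mbar_{g,n}$ is proved by induction on $n$. The induction rests on a theorem of Knudsen \cite{Knu}: forgetting the last point, and contracting its component if it becomes unstable, identifies $\Mbar_{g,n+1}$ with the universal curve over $\Mbar_{g,n}$. Stacks of curves with worse singularities now appear in the computation of Chow rings (\cite{Per}), in the Hassett--Keel program (\cite{TV}) and in the search for other compactifications (\cite{Smy}, \cite{GMP}). One would like to have the same induction for them.

This is known for some classes of singularities. For the stack $\Mtilde_{g,n}^r$ of $A_r$-stable curves, Pernice constructed in \cite[Theorem 2.5]{Per} a contraction morphism $\Mtilde_{g,n+1}^r\to\Ctilde_{g,n}^r$ to the universal curve and proved that it is an open immersion. It is not proper in general, because it misses the $A_h$-singularities with $h\geq3$. Fedorchuk related the deformations of an $A_h$-singularity with a section to those of a $D_{h+1}$-singularity in \cite{Fed}. An inductive description in genus one is due to Lekili and Polishchuk \cite{LP}, and stacks of non-Gorenstein curves of genus zero are described by equations in \cite{Pol}. The contraction of a branch of a single singularity is studied in \cite{Boz}.

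Our aim is to obtain a proper contraction morphism for arbitrary singularities and for any number of points at once. Let $\cU_g$ be the stack over $\ZZ$ of Cohen--Macaulay curves of genus $g$, reduced or not. Let $\cC_g^n$ be the $n$-th power of its universal curve, and let $\cU_{g,n}\subset\cC_g^n$ be the locus where the points are smooth and distinct. We introduce a stack $\cK_{g,n}$ of \emph{stable modifications}. Its objects are pointed curves $(X,p_1,\dots,p_n)$ in $\cU_{g,n}$ with a contraction $c\colon X\to C$ of rational components, subject to the condition of Definition~\ref{def:stable}.

\begin{maintheorem}\label{thm:A}
The following hold for all $g$ and $n$.
\begin{enumerate}[(i)]
\item The stack $\cK_{g,n}$ is algebraic, and the morphism $\epsilon\colon\cK_{g,n}\to\cU_{g,n}$ which forgets $c$ is representable and \'etale.
\item The contraction morphism $\gamma_n\colon\cK_{g,n}\to\cC_g^n$, given by $(C,c(p_1),\dots,c(p_n))$, is projective and $S_n$-equivariant. It is an isomorphism over $\cU_{g,n}$.
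\item If $(\cX_{g,n},\Sigma)$ is the universal pointed curve $X$ over $\cK_{g,n}$, then
$$\cK_{g,n+1}\simeq\PP\big(\omega_{\cX_{g,n}/\cK_{g,n}}(\Sigma)\big).$$
\item Let $S\to\cU_g$ be a family of reduced curves. The pullback of $\cK_{g,n+1}\to\cK_{g,n}$ to $S$ is flat of relative dimension one if and only if all singularities in the family have Cohen--Macaulay type at most two.
\end{enumerate}
\end{maintheorem}

Pernice's open immersion is recovered by restricting to $\Mtilde^r_{g,n}$ (Corollary~\ref{cor:Ar}). The Cohen--Macaulay hypothesis cannot be removed (Remark~\ref{rem:embedded}).

In a modular compactification in the sense of Smyth \cite{Smy}, the marked points may collide and may lie at arbitrary reduced singularities. Theorem~\ref{thm:A} removes both phenomena.

\begin{maintheorem}\label{thm:B}
Every modular compactification $\cN$ of $\cM_{g,n}$ receives a projective birational morphism from a modular compactification whose marked points are smooth and distinct. This morphism is an isomorphism over $\cN\cap\cU_{g,n}$.
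\end{maintheorem}

Knudsen's construction recovers $X$ from the sheaf $c_*\cO_X(p)$, so it is natural to replace $\cO_X(p)$ by other bundles. For line bundles, see \cite{EP} in the nodal case and \cite[Chapter 16]{BFMV} in the cuspidal case. For vector bundles on nodal curves one gets the contraction of Gieseker bundles to torsion-free sheaves, whose properness goes back to Nagaraj and Seshadri (\cite{Gie}, \cite{NS}, \cite{Kau}). We find the exact range in which this properness persists.

\begin{maintheorem}\label{thm:C}
Let $\rho\geq2$ and let $C\to S$ be a family of Cohen--Macaulay curves. The contraction morphism from Gieseker bundles of rank $\rho$ to torsion-free sheaves on $C$ is proper if and only if every singular point of every geometric fiber is seminormal or, when $\rho=2$, an ordinary cusp.
\end{maintheorem}

Thus over $\Mtilde_{g,n}^r$, with $g\geq 2$, it is proper exactly when $r\leq1$ or $r=\rho=2$. We do not give the corresponding classification in rank one.

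\subsection*{Outline of the paper}

Section~\ref{sec:1} collects the general properties of contractions. The main one is that a contraction deforms uniquely with its source.

In Section~\ref{sec:2} we classify the ways of making one section smooth. We then define $\cK_{g,n}$ and prove Theorem~\ref{thm:A}.

Section~\ref{sec:3} contains the proof of Theorem~\ref{thm:B}. We deduce that every modular compactification with smooth and distinct markings is the base of a tower of compactifications with forgetful morphisms.

Section~\ref{sec:4}, which is independent of Section~\ref{sec:3}, is devoted to Theorem~\ref{thm:C}.

\section{Curves and contractions}\label{sec:1}

The letter $k$ always denotes an algebraically closed field. A \emph{curve} over $S$ is a proper, flat, finitely presented morphism of algebraic spaces $C\to S$ whose geometric fibers have pure dimension one and no embedded points. The fibers need not be reduced or connected, and their genus is $1-\chi(\cO)$. The stack $\cU_g$ of curves of genus $g$ is algebraic and locally of finite presentation over $\ZZ$, with separated diagonal (see \cite{Hal}). Curves are projective \'etale locally on the base, and all our stacks are limit preserving. In the proofs we therefore assume that $S$ is noetherian and that curves are projective.

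An \emph{$n$-pointed curve} is a curve with $n$ disjoint sections $p_1,\dots,p_n$ of its smooth locus, whose sum we denote by $\Sigma$. We write $\omega_C$ for the relative dualizing sheaf. It is flat over $S$, commutes with base change and satisfies $R\sHom(\omega_C,\omega_C)=\cO_C$. The \emph{type} of a point is the minimal number of generators of $\omega_C$ there. We set $\PP(F)=\Proj\Sym F$. A morphism of stacks is called projective if it is proper and representable and has a relatively ample line bundle over each quasi-compact open substack of the target.

\begin{definition}
A morphism $c\colon X\to C$ of curves over $S$ is a \emph{contraction} if $\cO_C\to Rc_*\cO_X$ is an isomorphism.
\end{definition}

This is the definition used for nodal curves in \cite{OW}. The minimal contractions of \cite{Per} are examples. We recall a standard lemma, essentially \cite[Corollary 1.5]{Knu}.

\begin{lemma}\label{lem:bc}
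Let $c\colon X\to C$ be a proper morphism of $S$-schemes of finite type with fibers of dimension at most one, and let $G$ be a coherent sheaf on $X$.
\begin{enumerate}[(a)]
\item The functor $R^1c_*$ is right exact and commutes with base change on $C$.
\item If $G$ is $S$-flat and $R^1c_*G=0$, then $c_*G$ is $S$-flat and commutes with base change on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $R^ic_*=0$ for $i\geq2$. For (b), over an affine open subset of $C$ a \v{C}ech complex of $G$ is a finite resolution of $c_*G$ by $S$-flat modules.
\end{proof}

\begin{remark}\label{rem:basic}
We use the following consequences freely.
\begin{enumerate}[(1)]
\item Being a contraction is stable under base change, is open on $S$, and can be checked on geometric fibers.
\item Let $b\colon X\to X'$ be a contraction. A morphism $c\colon X\to C$ which is constant on the fibers of $b$ factors uniquely as $c'\circ b$, and $c$ is a contraction if and only if $c'$ is. In particular, a contraction over $k$ is determined by the components that it contracts.
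\item A contraction over $k$ has connected fibers and is an isomorphism away from the contracted components. Every closed subscheme $Y$ of a fiber has $H^1(\cO_Y)=0$. So the contracted components, with their reduced structure, are projective lines.
\item Call $G$ \emph{$c$-generated} if $c^*c_*G\to G$ is surjective. If $c$ is a contraction, this implies $R^1c_*G=0$.
\item Let $C$ be a curve over $k$ and let $c\colon X\to C$ be proper, with $\dim X\leq1$ and $c_*\cO_X=\cO_C$. Then $\cO_X$ has no nonzero subsheaf of finite length, so $X$ is a curve.
\end{enumerate}
\end{remark}

The next result is the familiar principle that deformations blow down (see \cite[Section 1]{Wah}).

\begin{proposition}\label{prop:etale}
Contractions $X\to C$ of curves of genus $g$ form an algebraic stack. The morphism from this stack to $\cU_g$ given by $X$ is representable and \'etale.
\end{proposition}

\begin{proof}
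The stack is open in the space of morphisms between the two universal curves over $\cU_g\times\cU_g$. Hence it is algebraic and locally of finite presentation. An automorphism of a contraction which is trivial on $X$ is trivial on $C$, which gives representability.

Let $A'\to A$ be a surjection of Artin local rings, $X'$ a curve over $A'$ and $c\colon X'_A\to C$ a contraction. The only possible extension of $c$ has as target the space of $C$ with the sheaf $c_*\cO_{X'}$. If $V\subset C$ is an affine open subset, the structure sheaf of the closed fiber of $c^{-1}(V)$ has no higher cohomology. By induction on the length of $A'$, the same holds for $\cO_{X'}$ on $c^{-1}(V)$. As in Lemma~\ref{lem:bc}(b), the algebra $H^0(c^{-1}(V),\cO_{X'})$ is then $A'$-flat and reduces to $\cO_C(V)$. These algebras define a curve over $A'$ and a contraction extending $c$.
\end{proof}

Suppose now that $X$ and $C$ are both $n$-pointed, with $n\geq0$, and that the contraction $c$ respects the sections. Then $Rc_*\cO_X(-\Sigma)=\cO_C(-\Sigma)$, and Grothendieck duality gives
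\begin{equation}\label{eq:omega}
Rc_*\omega_X(\Sigma)=\omega_C(\Sigma).
\end{equation}
This isomorphism is determined by the fact that it is the identity where $c$ is an isomorphism. Hence the adjoint map
$$c_\Sigma^\sharp\colon c^*\omega_C(\Sigma)\longrightarrow\omega_X(\Sigma)$$
is compatible with composition and base change.

\begin{definition}
A contraction $c$ is \emph{crepant} if $c^\sharp\colon c^*\omega_C\to\omega_X$ is surjective.
\end{definition}

When $\omega_C$ is invertible, $c_\Sigma^\sharp$ is an isomorphism as soon as it is surjective, because $\omega_X$ is a faithful module. So the word has its usual meaning in that case.

\begin{lemma}\label{lem:crepant}
Over $k$, the following hold.
\begin{enumerate}[(a)]
\item The cokernel $Q$ of $c_\Sigma^\sharp$ satisfies $Rc_*Q=0$. In particular $Q=0$ if its support is finite.
\item A composite $c=c'\circ b$ of contractions $X\to X'\to C$ is crepant if and only if $b$ and $c'$ are crepant.
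\end{enumerate}
\end{lemma}

\begin{proof}
The image $G$ of $c_\Sigma^\sharp$ is $c$-generated and $c_*G=c_*\omega_X(\Sigma)$. By \eqref{eq:omega} we get $Rc_*G=Rc_*\omega_X(\Sigma)$, which proves (a).

In (b), the only point which is not formal is that $c'$ is crepant if $c$ is. Working locally on $C$, choose a surjection $\cO_C^m\to\omega_C$. The kernel $N$ of the induced surjection $\cO_X^m\to\omega_X$ satisfies $R^1c_*N=0$. The Leray spectral sequence gives $c'_*R^1b_*N=0$. Since $R^1b_*N$ has finite support, it vanishes. Hence $\cO_{X'}^m\to b_*\omega_X=\omega_{X'}$ is surjective.
\end{proof}

\section{Moduli stack of stable modifications}\label{sec:2}

We begin with a single new point.

\begin{definition}
A \emph{bubbling} of a curve $C/S$ is a contraction $c\colon X\to C$ with a section $p$ of the smooth locus of $X$ such that $\cO_X(p)$ is $c$-ample.

If $C$ is $n$-pointed, a \emph{pointed bubbling} is a bubbling together with lifts of $p_1,\dots,p_n$ to the smooth locus of $X\smallsetminus p$. It is a \emph{stabilization} if $c_\Sigma^\sharp$ is surjective.
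\end{definition}

Over $k$, a bubbling contracts at most one component, the one through $p$. The construction in the next proposition extends the one in \cite[Section 2]{Knu}. Its local form is the unprojection algebra of Kustin and Miller, as presented in \cite{PR} for Gorenstein rings.

\begin{proposition}\label{prop:bubbling}
The functor $(X,p)\mapsto c_*\cO_X(p)$ is an equivalence from the groupoid of bubblings of $C/S$ to the groupoid of exact sequences
\begin{equation}\label{eq:ext}
0\longrightarrow\cO_C\overset{s}{\longrightarrow}F\longrightarrow q_*N\longrightarrow0,
\end{equation}
where $q$ is a section of $C$ and $N$ is a line bundle on $S$. The inverse is given by $X=\PP(F)$ and $p=\{s=0\}$. Both functors commute with base change.
\end{proposition}

\begin{proof}
Any sequence \eqref{eq:ext} induces right exact sequences
\begin{equation}\label{eq:sym}
\Sym^{j-1}F\overset{s}{\longrightarrow}\Sym^jF\longrightarrow q_*N^{j}\longrightarrow0\qquad(j\geq1).
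\end{equation}

Given a bubbling, set $q=c\circ p$, $N=p^*\cO_X(p)$ and $F=c_*\cO_X(p)$. We push forward the sequences
\begin{equation}\label{eq:jp}
0\longrightarrow\cO_X((j-1)p)\longrightarrow\cO_X(jp)\longrightarrow p_*N^{j}\longrightarrow0.
\end{equation}
By induction $R^1c_*\cO_X(jp)=0$ for $j\geq0$, so they stay exact for $j\geq 1$. For $j=1$ we get \eqref{eq:ext}. Comparing with \eqref{eq:sym}, we see by induction that $\Sym^jF\to c_*\cO_X(jp)$ is an isomorphism for all $j\geq0$. As $\cO_X(p)$ is $c$-ample, $X=\PP(F)$.

Conversely, start from \eqref{eq:ext}. We claim that the first map in \eqref{eq:sym} is injective. This is local near $q$, so we may replace $S$ and $C$ by $\Spec R$ and $\Spec A$ and suppose that $N$ is trivial. Write $A=R\oplus I$, where $I$ is the ideal of $q$. Let $e\in F$ lift a generator of $N$. Then $F$ has generators $s,e$ and relations $ae=\phi(a)s$ for $a\in I$, where $\phi\colon I\to A$ is $A$-linear.

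Consider the $R$-module $M=A\oplus tR[t]=I\oplus R[t]$. Define $R$-linear operators $\tau$ and $\mu_a$, for $a\in A$, by
$$\tau|_I=\phi,\quad\tau(t^i)=t^{i+1},\qquad\mu_a(b)=ab,\quad\mu_a(t^i)=\tau^i(a)\qquad(b\in I,\ i\geq0).$$
Then $\mu_a$ is multiplication by $a$ on $A$. It commutes with $\tau$: this is clear on $t^i$, and on $b\in I$ it reads $\phi(ab)=a\phi(b)$. The identities
$$\mu_a\mu_{a'}=\mu_{aa'}\quad(a,a'\in A),\qquad\tau\mu_a=\mu_{\phi(a)}\quad(a\in I)$$
hold on $A$, hence on $M=\sum_i\tau^i(A)$. So $M$ is a $\Sym F$-module on which $s$ acts as the identity and $e$ acts as $\tau$. By \eqref{eq:sym}, the $R$-module $\Sym^jF$ is spanned by $As^j$ and the monomials $e^is^{j-i}$ with $1\leq i\leq j$. Evaluation at $1\in M$ therefore identifies it with $A\oplus Rt\oplus\dots\oplus Rt^j$, and identifies multiplication by $s$ with the inclusion. This proves the claim.

It follows that $\Sym F$ and $X=\PP(F)$ are $S$-flat. The claim also applies after any base change. Hence the zero scheme of $s$, which is the section $p=\PP(q_*N)$, is a relative Cartier divisor. So $p$ lies in the smooth locus, and $\cO_X(p)=\cO_X(1)$. The map $\Sym^jF\to Rc_*\cO_X(j)$ is an isomorphism for $j\gg0$. By \eqref{eq:sym}, \eqref{eq:jp} and descending induction, it is an isomorphism for all $j\geq0$. Finally, $c$ is an isomorphism away from $q$ and its fibers embed in $\PP^1$. Thus $X$ is a curve by Remark~\ref{rem:basic}(5), and $(X,p)$ is a bubbling with $c_*\cO_X(p)=F$.
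\end{proof}

Knudsen's operations give three stabilizations over $k$, according to the position of $q=c(p)$. If $q$ is smooth and unmarked, one takes $X=C$. If $q=p_i$, one attaches at $q$ a line carrying $p_i$ and $p$. If $q$ is a node, one inserts there a line carrying $p$. We call these the \emph{classical} stabilizations.

\begin{proposition}\label{prop:one}
Let $(C,\Sigma)$ be an $n$-pointed curve over $S$. The stack of its stabilizations is represented by $\PP(\omega_C(\Sigma))$, and the projection to $C$ is given by $c\circ p$. Over $k$, a pointed bubbling which is not a stabilization has automorphism group $\gm$ over $C$.
\end{proposition}

\begin{proof}
We first classify bubblings with lifts of the $p_i$ to $X\smallsetminus p$, smooth or not. In terms of \eqref{eq:ext}, such lifts amount to a map $\lambda\colon F\to\cO_\Sigma$ with $\lambda(s)=1$. The kernel of $\lambda$ is an extension of $q_*N$ by $\cO_C(-\Sigma)$. Conversely, any such extension gives a pair $(F,\lambda)$ by pushout along $\cO_C(-\Sigma)\to\cO_C$, and the two constructions are inverse to each other.

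We have $\cO_C(-\Sigma)=R\sHom(\omega_C(\Sigma),\omega_C)$, and duality for $q$ gives $R\sHom(q_*N,\omega_C)=q_*N^{-1}[-1]$. Therefore
$$R\Hom(q_*N,\cO_C(-\Sigma))=R\Hom(\omega_C(\Sigma),q_*N^{-1})[-1].$$
So our extensions have no automorphisms, and they correspond to maps
$$u\colon q^*\omega_C(\Sigma)\longrightarrow N^{-1},$$
the map $u$ being the Grothendieck dual of the extension class. Our objects are thus equivalent to triples $(q,N,u)$. The triples with $u$ surjective are the points of $\PP(\omega_C(\Sigma))$. Over $k$, a triple with $u=0$ has automorphism group $\gm$. It remains to show that $u$ is surjective exactly for the stabilizations.

Suppose that the lifts are smooth. Then the extension is the pushforward of
$$0\to\cO_X(-\Sigma)\to\cO_X(p-\Sigma)\to p_*N\to0.$$
The dual of the class of this sequence is a surjection $\omega_X(\Sigma)\to p_*N^{-1}$ with kernel $\omega_X(\Sigma-p)$, that is, the restriction to $p$. Since duality commutes with $Rc_*$, we get $u=p^*(c_\Sigma^\sharp)$. In particular $u$ is surjective for a stabilization.

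Conversely, let $u$ be surjective. We may work over $k$. If $q$ is not marked, the lifts are smooth because $c$ is an isomorphism near them. If $q$ is marked, there is only one triple with $u\neq0$ at $q$, so our object is the classical stabilization and the lifts are again smooth. Now the support of $\coker c^\sharp_\Sigma$ lies in the component through $p$ and does not contain $p$. It is finite, hence empty by Lemma~\ref{lem:crepant}(a).
\end{proof}

In particular, the classical stabilizations are the only ones at smooth points and at nodes.

\begin{remark}\label{rem:explicit}
Let $q$ be a singular point of a curve over $k$, with local ring $(\cO,\fm)$. As $\fm$ is not principal and $\cO$ has depth one,
\begin{equation}\label{eq:end}
\End(\fm)=\Hom(\fm,\cO)\supsetneq\cO.
\end{equation}
The ring $\End(\fm)$ defines a finite birational morphism $C'\to C$, whose fiber over $q$ is $Z=\Spec(\End(\fm)/\fm)$. The module $M=\fm\oplus k[t]$ in the proof of Proposition~\ref{prop:bubbling} is the ring $\End(\fm)\times_{\cO_Z}k[t]$, with $t$ mapping to $\phi$. So the stabilizations at $q$ are obtained by gluing $\PP^1$ to $C'$ along a nonconstant map $Z\to\AA^1$, with $p=\infty$.

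For the $A_h$-singularity $y^2=x^{h+1}$ we can take $\phi=y/x$, and $X$ has local equation $x(t^2-x^{h-1})=0$. This gives two nodes for $h=1$, a tacnode for $h=2$ and a $D_{h+1}$-singularity for $h\geq3$. For the singularity $k[[z^3,z^4,z^5]]$, which has type two, the stabilizations form a projective line, and the general one has an $A_5$-singularity.
\end{remark}

\begin{remark}\label{rem:embedded}
Proposition~\ref{prop:bubbling} and its proof remain valid if embedded points are allowed on $C$ and $X$. If $q$ is an embedded point, the nonzero vector space $\Hom(q_*N,\cO_C)$ acts faithfully on every sequence \eqref{eq:ext}. Hence every bubbling at $q$ has an additive group of automorphisms over $C$, and no separated stack of bubblings contains it.
\end{remark}

We now pass to several points. An \emph{$n$-pointed modification} of a curve $C$ is an $n$-pointed curve $X$ with a contraction $c\colon X\to C$. No condition is imposed on the points $c(p_i)$. By a \emph{tree} we mean a connected nodal curve of genus zero.

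\begin{definition}\label{def:stable}
An $n$-pointed modification $c\colon X\to C$ over $k$ is \emph{stable} if $X$ is obtained from a curve $X^\circ$ by attaching trees $T_1,\dots,T_l$, each by one node, at distinct smooth points $x_1,\dots,x_l$, in such a way that:
\begin{itemize}
\item[(S1)] $c$ contracts the trees, and the induced contraction $X^\circ\to C$ is crepant;
\item[(S2)] every contracted component of $X^\circ$ contains a marked point or one of the points $x_j$;
\item[(S3)] every component of a tree $T_j$ contains at least three points which are marked points or nodes of $X$.
\end{itemize}
A family of modifications is stable if its geometric fibers are. We denote by $\cK_{g,n}$ the stack of stable $n$-pointed modifications of curves of genus $g$.
\end{definition}

The definition is symmetric in the marked points. The union of the trees is the support of $\coker c^\sharp$, so the decomposition of $X$ is determined by $c$.

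\begin{lemma}\label{lem:factor}
Over $k$, the following hold.
\begin{enumerate}[(a)]
\item Let $X'\to C$ be a stable $n$-pointed modification and let $b\colon X\to X'$ be a stabilization of $(X',\Sigma)$, with new point $p$. Then $X\to C$ is a stable $(n+1)$-pointed modification. It remains stable after forgetting $p$ if and only if $b$ is an isomorphism.
\item Every stable $(n+1)$-pointed modification has a unique factorization as in (a) with $p=p_{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $q=b(p)$. If $q$ is smooth and unmarked, $b$ is an isomorphism and the statement is clear.

If $q$ is a marked point, or a node lying on one of the trees, then $b$ is classical. The new line either enlarges a tree or is a new tree attached at a former marked point. It has exactly three special points, one of which is $p$. So $X$ is stable, and (S3) fails without $p$.

Otherwise $q$ is a singular point of $X'^\circ$. Then $b$ is an isomorphism near the trees and near $\Sigma$, and it induces a crepant contraction $X^\circ\to X'^\circ$. Condition (S1) follows from Lemma~\ref{lem:crepant}(b). The only new component contains $p$ and no other point $p_i$ or $x_j$. So $X$ is stable, and (S2) fails without $p$.

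(b) Let $\Gamma$ be the component of $X$ through $p$. By (a), $b$ must be an isomorphism if $X\to C$ is stable without $p$, and must contract exactly $\Gamma$ otherwise. This gives uniqueness, and also existence in the first case.

Suppose that $\Gamma$ violates (S3) once $p$ is forgotten. Its other special points are then two nodes, or a node and a marked point. Contracting $\Gamma$ exhibits $X$ as a classical stabilization of a stable modification with the same $X^\circ$.

Suppose that $\Gamma$ violates (S2) once $p$ is forgotten. We have $\Gamma\simeq\PP^1$, and $X$ is reduced at the generic point of $\Gamma$ because $p$ is smooth. Let $X''$ be the schematic closure of $X\smallsetminus\Gamma$ and let $W=\Gamma\cap X''$. This finite scheme is nonempty, since $c_*\cO_X$ has no subsheaf of finite length. As $X$ has no embedded points, $\cO_X=\cO_\Gamma\times_{\cO_W}\cO_{X''}$. Let $X'$ be the curve obtained from $X''$ by pinching $W$ to a point, so that $\cO_{X'}=k+I_W$ near that point. The exact sequence
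$$0\to I_W\to\cO_X\to\cO_\Gamma\to0$$
shows that the natural morphism $b\colon X\to X'$ is a contraction, and $c$ factors through it. The line $\Gamma$ is disjoint from the trees and from $p_1,\dots,p_n$. So $b$ induces contractions $X^\circ\to X'^\circ\to C$, and both are crepant by Lemma~\ref{lem:crepant}(b). Hence $b$ is a stabilization and $X'\to C$ is stable.
\end{proof}

We can now prove the first three parts of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:A}, (i)--(iii)]
Let $\mathfrak M_{n}$ be the stack of all $n$-pointed modifications of genus $g$. By Proposition~\ref{prop:etale}, it is representable and \'etale over $\cU_{g,n}$. We show by induction on $n$ that $\cK_{g,n}$ is open in $\mathfrak M_n$, which gives (i). For $n=0$, stability means that $c$ is an isomorphism, and this is an open condition.

Assume the statement for $n$, and let $\cP=\PP(\omega_{\cX_{g,n}}(\Sigma))$. By Proposition~\ref{prop:one}, $\cP$ parametrizes chains $X\to X'\to C$ in which $X'\to C$ is stable and $X\to X'$ is a stabilization. These are open conditions on the stack of all chains of two contractions with $X$ an $(n+1)$-pointed curve. That stack is representable and \'etale over $\cU_{g,n+1}$, by two applications of Proposition~\ref{prop:etale}. Hence the composition morphism $\cP\to\mathfrak M_{n+1}$ is representable and \'etale. By Lemma~\ref{lem:factor}, its geometric fiber is a single point over a stable modification and is empty otherwise. It is therefore an open immersion with image $\cK_{g,n+1}$. This completes the induction and proves (iii).

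The morphism $\gamma_n$ is equivariant by definition. The morphism $\gamma_{n+1}$ factors as
\begin{equation}\label{eq:tower}
\cK_{g,n+1}\longrightarrow\cX_{g,n}\longrightarrow\cK_{g,n}\times_{\cU_g}\cC_g\xrightarrow{\ \gamma_n\times\mathrm{id}\ }\cC_g^{n+1}.
\end{equation}
The first arrow is projective by (iii). The second is the universal contraction, which by (iii) is a composite of $n$ bubblings, hence projective. The third is projective by induction. Over $\cU_{g,n+1}$ all the bubblings are trivial and the dualizing sheaf is invertible at the last point. So by induction the three arrows are isomorphisms there. This proves (ii).
\end{proof}

For a curve $C/S$, let $C[n]=\cK_{g,n}\times_{\cU_g}S$. If $C$ is smooth this is the Fulton--MacPherson space \cite{FM}. If $C$ is Deligne--Mumford stable it is the pullback of $\Mbar_{g,n}\to\Mbar_g$. The next proposition contains part (iv) of Theorem~\ref{thm:A}. For the flatness of $\PP(F)$ on curves with double points, compare \cite{EK} and \cite{EP}.

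\begin{proposition}\label{prop:flat}
Let $C/S$ be a curve with reduced geometric fibers and let $n\geq0$. If all points of these fibers have type at most two, then $C[n+1]$ is a curve over $C[n]$, and $R\gamma_{n*}\cO_{C[n]}=\cO_{C^n}$. Otherwise $C[n+1]\to C[n]$ has a fiber of dimension at least two.
\end{proposition}

\begin{proof}
Suppose that a geometric fiber $C_s$ has a point of type $d$. For distinct smooth points $p_i$, the fiber over $(C_s,p_1,\dots,p_n)$ contains $\PP^{d-1}$. This proves the last statement.

Suppose that all types are at most two, and let $X$ be the universal modification over $C[n]$. Its geometric fibers are reduced by (S2), and their points have type at most two by (S1). So for $F=\omega_X(\Sigma)$ there is, locally on $X$, an exact sequence
$$0\to N\to\cO_X^2\to F\to0$$
of sheaves flat over $C[n]$. Let $\pi\colon P=X\times\PP^1\to X$ be the projection. Then $\cO_{\PP(F)}$ is the cokernel of $\pi^*N(-1)\to\cO_P$. This map is injective on each geometric fiber over $C[n]$. Indeed, its source has no embedded points, and at the generic points $N$ is a line subbundle of $\cO_X^2$. So the map is injective and $\PP(F)$ is flat over $C[n]$. Since $R\pi_*(\pi^*N(-1))=0$, Remark~\ref{rem:basic}(5) shows that $\PP(F)$ is a curve and that $\PP(F)\to X$ is a contraction.

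The first two arrows of \eqref{eq:tower} are thus contractions of curves over $C[n]$. The formula for $R\gamma_{n*}\cO$ follows by induction and flat base change.
\end{proof}

Finally, we explain how the open immersion of \cite[Theorem 2.5]{Per} follows. We work over the base field used there.

\begin{corollary}\label{cor:Ar}
The contraction morphism $\Mtilde^r_{g,n+1}\to\Ctilde^r_{g,n}$ exists and is an open immersion.
\end{corollary}

\begin{proof}
We regard $\Mtilde_{g,n}^r\subset\cU_{g,n}$ as an open substack of $\cK_{g,n}$. By Theorem~\ref{thm:A}(iii), its preimage in $\cK_{g,n+1}$ is $\Ctilde_{g,n}^r$. On this preimage $\omega_X(\Sigma)$ is the pullback of an ample line bundle on $C$, so the pointed curve $X$ determines $c$. Hence $\epsilon$ restricts to an open immersion $\Ctilde^r_{g,n}\to\cU_{g,n+1}$.

If the last point of an $A_r$-stable curve over $k$ is forgotten, the only components that can become unstable are rational tails, rational bridges and lines attached at a tacnode (see \cite[Section 1]{Per}). Their contractions are the classical stabilizations and the stabilization at a cusp from Remark~\ref{rem:explicit}. So the image of $\Ctilde^r_{g,n}$ contains the open substack $\Mtilde^r_{g,n+1}$.
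\end{proof}

\section{Modular compactifications}\label{sec:3}

Let $2g-2+n>0$. In this section we work over a fixed base, which is a field or a subring of $\mathbb Q$. Let $\cV_{g,n}$ be the schematic closure of $\cM_{g,n}$ in the open substack of $\cC_g^n$ where the curve is reduced and connected. Following \cite{Smy}, a \emph{modular compactification} of $\cM_{g,n}$ is a nonempty open substack of $\cV_{g,n}$ which is proper over the base.

The morphism $\epsilon$ is not injective. For example, a line with three nodes and one marked point may be kept, or it may be contracted to a spatial triple point. The following proof shows that the separatedness of $\cN$ removes this ambiguity.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We restrict $\cK_{g,n}$ to the open substack where $C$ is reduced and connected. There $X$ is reduced and connected as well. Let $\cY$ be the schematic closure of $\cM_{g,n}$ in this stack. By Theorem~\ref{thm:A}(ii), $\gamma_n$ restricts to a projective morphism $\cY\to\cV_{g,n}$ which is an isomorphism over $\cV_{g,n}\cap\cU_{g,n}$. Let $\cN'\subset\cY$ be the preimage of $\cN$. It is proper over the base, so it is enough to show that $\epsilon$ embeds it as an open substack of $\cV_{g,n}$.

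A contraction with smooth connected source is an isomorphism. Hence $\epsilon^{-1}(\cM_{g,n})=\cM_{g,n}$. Since schematic closure commutes with \'etale base change, $\cY=\epsilon^{-1}(\cV_{g,n})$. So $\epsilon\colon\cN'\to\cV_{g,n}$ is representable and \'etale. It is also separated, because $\cN'$ is separated and $\cV_{g,n}$ has separated diagonal.

The diagonal $\cN'\to\cN'\times_{\cV_{g,n}}\cN'$ is therefore an open and closed immersion. Its complement is \'etale over $\cV_{g,n}$, so it has open image. That image misses the dense substack $\cM_{g,n}$, and is thus empty. Hence $\epsilon|_{\cN'}$ is an \'etale monomorphism, that is, an open immersion.
\end{proof}

\begin{corollary}
Let $\cN\subset\cU_{g,n}$ be a modular compactification of $\cM_{g,n}$. There are modular compactifications $\cN[m]\subset\cU_{g,n+m}$ of $\cM_{g,n+m}$, with $\cN[0]=\cN$, which have the following properties.
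\begin{enumerate}[(a)]
\item $\cN[m]$ is invariant under permutations of the last $m$ points.
\item Forgetting the last point extends to a projective morphism $\cN[m+1]\to\cN[m]$. It is flat if the singularities occurring in $\cN$ have type at most two.
\item $\cN[m+1]$ is the only modular compactification whose universal curve is a pointed bubbling of a family of curves in $\cN[m]$.
\end{enumerate}
\end{corollary}

\begin{proof}
By flatness, $\cV_{g,n+m}$ is the $m$-th power of the universal curve over $\cV_{g,n}$. So the $m$-th power of the universal curve over $\cN$ is a modular compactification. Let $\cN[m]$ be the result of applying the previous construction to it. Then (a) is clear.

By Theorem~\ref{thm:A}(iii), $\cN[m+1]$ is the schematic closure of the locus of smooth curves in the stack $\PP(\omega(\Sigma))$ over the universal curve of $\cN[m]$. If the types are at most two, this stack is flat over $\cN[m]$ by Proposition~\ref{prop:flat}, so it equals the closure. This proves (b).

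Let $\cN''$ be a compactification as in (c). It is separated, so its automorphism groups do not contain $\gm$. By Proposition~\ref{prop:one}, its universal curve is a stabilization. Hence $\cN''$ is an open substack of the irreducible stack $\cN[m+1]$. Since both are proper, they are equal.
\end{proof}

\section{The contraction of vector bundles}\label{sec:4}

Fix an integer $\rho\geq2$ and a curve $C/S$. A coherent sheaf on a curve over $k$ is \emph{torsion-free of rank $\rho$} if it has no nonzero subsheaf of finite length and is free of rank $\rho$ at the generic points. Let $\cT_\rho$ be the stack over $S$ of flat families of such sheaves on $C$. A \emph{seminormal} point is obtained by identifying finitely many points of a smooth curve transversally. An \emph{ordinary cusp} is obtained by pinching a tangent vector of a smooth curve.

\begin{definition}
A \emph{Gieseker bundle} on $C$ is a contraction $c\colon X\to C$ with a vector bundle $E$ of rank $\rho$ on $X$ such that $E$ is $c$-generated, $\det E$ is $c$-ample, and $c_*E$ is torsion-free on every geometric fiber.
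\end{definition}

Let $\cG_\rho$ be the stack over $S$ of Gieseker bundles. By Lemma~\ref{lem:bc}, pushforward defines the contraction morphism
$$\gamma\colon\cG_\rho\longrightarrow\cT_\rho$$
of Theorem~\ref{thm:C}.

\begin{remark}
The contraction underlying a Gieseker bundle is crepant. Indeed, over $k$ duality gives $R^1c_*(E^\vee\otimes\omega_X)=\mathcal{E}xt^1(c_*E,\omega_C)=0$. For $Q=\coker c^\sharp$ we get $\chi(E^\vee\otimes Q)\geq0=\chi(Q)$. As $\det E$ is ample on the support of $Q$, Riemann--Roch shows that this support is finite. So $Q=0$ by Lemma~\ref{lem:crepant}(a).
\end{remark}

We write $\Gr(F)\subset\PP(\wedge^\rho F)$ for the Grassmannian of locally free quotients of $F$ of rank $\rho$. The first step in the next proof is an argument of Lipman \cite{Lip}.

\begin{lemma}\label{lem:embed}
If $(X,E)$ is a Gieseker bundle and $F=c_*E$, then $X\to\Gr(F)$ is a closed immersion.
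\end{lemma}

\begin{proof}
Let $G$ and $G'$ be $c$-generated vector bundles. Locally on $C$, choose a surjection $\cO_C^m\to c_*G$, and let $N$ be the kernel of $\cO_X^m\to G$. Then $R^1c_*N=0$. Since $N\otimes G'$ is a quotient of a sum of copies of $N$, also $R^1c_*(N\otimes G')=0$. It follows that $c_*G\otimes c_*G'\to c_*(G\otimes G')$ is surjective.

Thus $F^{\otimes\rho}\to c_*(E^{\otimes\rho})$ is surjective. The kernel of $E^{\otimes\rho}\to\det E$ is generated by tensors of sections of $F$ with two equal factors, so it is $c$-generated. Hence $\wedge^\rho F\to c_*\det E$ is surjective. By the first step again, $\Sym(\wedge^\rho F)$ surjects onto $\bigoplus_jc_*((\det E)^{j})$, whose $\Proj$ is $X$.
\end{proof}

Let $R$ be a discrete valuation ring over $S$, with uniformizer $t$, fraction field $K$ and algebraically closed residue field $k$. A \emph{test family} over $R$ consists of a sheaf $F\in\cT_\rho(R)$ and a Gieseker bundle $(X_K,E_K)$ with pushforward $F_K$. We denote by $X$ the schematic closure of $X_K$ in $\Gr(F)$, by $c\colon X\to C_R$ the projection, and by $E$ the universal quotient on $X$.

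\begin{lemma}\label{lem:test}
For every test family, $c_*\cO_X=\cO_{C_R}$ and $c_*E=F$. The morphism $\gamma$ is proper if and only if $H^1(\cO_Y)=0$ for every test family and every fiber $Y=c^{-1}(y)$ with $y\in C_k(k)$.
\end{lemma}

\begin{proof}
The maps $\cO_{C_R}\to c_*\cO_X$ and $F\to c_*E$ are isomorphisms on the generic fiber and wherever $F$ is locally free. This leaves finitely many closed points of $C_k$. At these points the sources have depth two and the targets have no $t$-torsion, so the maps are isomorphisms there too.

Let $T\to\cT_\rho$ be given by a sheaf $F$. By Lemma~\ref{lem:embed} and Remark~\ref{rem:basic}(5), the stack $\cG_\rho\times_{\cT_\rho}T$ parametrizes flat families of one-dimensional subschemes $X\subset\Gr(F)$ for which $\cO_C\to Rc_*\cO_X$ and $F\to c_*E$ are isomorphisms. These conditions are open by Lemma~\ref{lem:bc}. They also fix the Hilbert polynomial: we have $\chi(\cO_X)=\chi(\cO_C)$ and $\deg E=\chi(F)-\rho\chi(\cO_C)$, and $c^*$ preserves degrees. So, locally on $T$, the fiber product is an open subscheme of a projective Hilbert scheme.

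Therefore $\gamma$ is proper if and only if $(X,E)$ is a Gieseker bundle for every test family. By the first statement and Lemma~\ref{lem:bc}(b), this happens exactly when $R^1c_*\cO_X=0$. We conclude by Lemma~\ref{lem:bc}(a).
\end{proof}

\subsection{Seminormal points and cusps}

\begin{proposition}\label{prop:proper}
Suppose that every singular point of every geometric fiber of $C$ is seminormal or, when $\rho=2$, an ordinary cusp. Then $\gamma$ is proper.
\end{proposition}

\begin{proof}
Take a test family and a fiber $Y=c^{-1}(y)$. It is connected by Lemma~\ref{lem:test}, and we may assume that it has dimension one. Then $y$ is singular, because $F$ is locally free at the smooth points of $C_k$. Let $\delta$ be the delta invariant of $y$, and set
$$a=\sum_{\Gamma\subset Y}m_\Gamma\deg E|_\Gamma,$$
where $m_\Gamma$ is the multiplicity of $X_k$ along the component $\Gamma$. In the Pl\"ucker embedding, $Y$ has degree at most $a$.

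The normalization of $C_k$ lifts to a morphism $\nu\colon\widetilde C\to X_k$. Let $\ell$ be the colength at $y$ of $F_k\subset(c\nu)_*\nu^*E$. We claim that
\begin{equation}\label{eq:degree}
a=\rho\delta-\ell.
\end{equation}
We work over a neighborhood of $y$ in $C_k$ which contains no other singular point. For $G=\cO_X$ or $G=E$, the kernel and the cokernel of $G_k\to\nu_*\nu^*G$ are supported on $Y$. Put $\chi_G=\chi(\coker)-\chi(\ker)$. For $G=\cO_X$, the cokernel has finite length and the kernel has multiplicity $m_\Gamma$ along $\Gamma$. So Riemann--Roch gives $\chi_E=\rho\chi_{\cO}-a$.

On the other hand, $R^1c_*G$ has finite length, and there is an exact sequence
$$0\to(c_*G)_k\to c_*(G_k)\to R^1c_*G\overset{t}{\to}R^1c_*G\to R^1c_*(G_k)\to0.$$
So the cone of $(c_*G)_k\to Rc_*(G_k)$ has Euler characteristic zero. It follows that $\chi_G$ is the colength of $(c_*G)_k$ in $(c\nu)_*\nu^*G$. By Lemma~\ref{lem:test} we get $\chi_\cO=\delta$ and $\chi_E=\ell$, which proves \eqref{eq:degree}.

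Suppose that $y$ is a cusp and $\rho=2$. Then $Y$ has degree at most two. After removing embedded points, which does not change $H^1$, it is a line, a reduced conic or a double line. In the first two cases $H^1(\cO_Y)=0$. In the last case, the ideal of the reduced line is an invertible quotient of its conormal bundle in projective space. It has degree at least $-1$, and again $H^1(\cO_Y)=0$.

Suppose that $y$ is seminormal. It has $\delta+1$ preimages $y_i$ in $\widetilde C$. The evaluation map from $F_y$ to the sum of the fibers of $\nu^*E$ at the $y_i$ has cokernel of dimension at most $\ell$. It factors through $H^0(W,E|_W)$, where $W=Y_{\rm red}$. By \eqref{eq:degree},
$$h^0(E|_W)\geq\rho(\delta+1)-\ell=\rho+a.$$
As $E|_W$ is globally generated, $\rho-1$ general sections give an exact sequence
$$0\to\cO_W^{\rho-1}\to E|_W\to\cO_W(1)\to0.$$
Since $W$ is reduced and connected, we obtain
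$$1+a\leq h^0(\cO_W(1))\leq1+\deg W\leq1+a.$$
So $\deg W=a$, which means that all $m_\Gamma$ are equal to one. Hence $H^1(\cO_Y)=H^1(\cO_W)$. Moreover, by Riemann--Roch and duality, the equality $h^0(\cO_W(1))=1+\deg W$ gives $H^0(\omega_W(-D))=H^0(\omega_W)$ for every hyperplane section $D$ containing no component. Such a section passes through any given point of $W$. Therefore $H^0(\omega_W)=0$, that is, $H^1(\cO_W)=0$.

In both cases Lemma~\ref{lem:test} applies.
\end{proof}

\subsection{The other singularities}

Let now $C$ be a curve over $k$, and let $y$ be a singular point which is not seminormal, with local ring $(\cO,\fm)$. We construct test families over $R=k[[t]]$ which violate the condition of Lemma~\ref{lem:test}.

The algebra $\End(\fm)/\fm$ is not reduced. Otherwise $\fm$ would be the Jacobson radical of $B=\End(\fm)$. Since $\End_B(\fm)=B$, the ring $B$ would then be regular by \eqref{eq:end}, and $\cO=k+\fm$ would be seminormal. So there is a ring $\cO\subset\cO_1\subset\End(\fm)$ with $\cO_1/\fm=k[w]/(w^2)$.

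If $\cO_1$ is regular, then $y$ is an ordinary cusp. If it is not, we apply \eqref{eq:end} to $\cO_1$. Every finite $k$-algebra of dimension at least two has a subalgebra of dimension two, so we find a birational ring extension $\cO_1\subset\cO_2$ of colength one.

Both test families come from the following gluing construction. Let $\nu\colon C'\to C$ be the finite morphism defined by $\cO_1$ or by $\cO_2$. Let $I$ be its conductor and $Z\subset C'$ the subscheme defined by $I$. Suppose that $Z$ is embedded over $\Spec\cO/I$ in a curve $D$, and that $D$ has a very ample line bundle $\cO_D(1)$, trivialized on $Z$, such that
$$H^0(\cO_D)=\cO/I,\qquad H^1(\cO_D)=0,\qquad H^0(\cO_D(1))\overset{\sim}{\longrightarrow}\cO_Z.$$
For $a\in\cO_Z$ we denote by $[a]$ the corresponding section of $\cO_D(1)$. Let $X_K$ be obtained by gluing $C'_K$ and $D_K$ along $Z_K$. Given $\theta\in\GL_\rho(\cO_Z\otimes K)$, let $E_K$ be obtained by gluing $\cO_{C'}^\rho$ to $\cO_D(1)^\rho$ by means of $\theta$. The Mayer--Vietoris sequences show that $X_K\to C_K$ is a contraction and that the pushforward of $E_K$ is $\nu_*\cO_{C'_K}^\rho$. This sheaf generates $E_K$ on both pieces. So we have a test family with the constant sheaf $F=\nu_*\cO_{C'_R}^\rho$. The embedding of $D_K$ in $\Gr(F)$ is given by $v\mapsto[\theta v]$.

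To find subschemes of $Y=c^{-1}(y)$, we use the following observation. If $U$ is $R$-flat and a morphism $U\to\Gr(F)$ sends $U_K$ into $X_K$, then it factors through $X$.

\begin{proposition}\label{prop:three}
If $y$ is not seminormal, there is a test family of rank three for which $Y$ contains a plane cubic.
\end{proposition}

\begin{proof}
We use $\cO_1$. Then $I=\fm$ and $\cO_Z=k[w]/(w^2)$, and we take $D=\PP(\cO_Z)=\PP^1$. Let
$$\theta=1+wA,\qquad A=\begin{pmatrix}0&t^{-2}&0\\0&0&t^{-1}\\0&0&0\end{pmatrix}.$$
On the chart of $D$ with coordinate $u=[1]/[w]$, the quotient $E_K$ of $\cO_Z^3=k^3\oplus wk^3$ is given by the block matrix $(u+A\mid1)$. Up to sign, its Pl\"ucker coordinates are the minors of all sizes of $u+A$.

Substitute $u=\xi/t$. Three of the minors are $\xi^3t^{-3}$, $\xi t^{-3}$ and $t^{-3}$. All the others have a pole of order at most two in $t$. After multiplying by $t^3$, we get a morphism $\Spec R[\xi]\to X$ whose special fiber is
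$$\xi\longmapsto(\xi^3:\xi:1:0:\dots:0).$$
The closure of its image is a plane cubic contained in $Y$.
\end{proof}

\begin{proposition}\label{prop:two}
If $y$ is neither seminormal nor an ordinary cusp, there is a test family of rank two for which $Y$ contains a divisor of bidegree $(2,2)$ on $\PP^1\times\PP^1$.
\end{proposition}

\begin{proof}
We use $\cO_2$. The $\cO$-module $\cO_2/\cO$ has length two, so there are two cases.

\emph{Case 1: it is killed by $\fm$.} Then $I=\fm$. The algebra $\cO_Z$ has dimension three, and it is not reduced because it contains $\cO_1/\fm$. Let $w$ now span a minimal nonzero nilpotent ideal. There is a basis $1,f,w$ of $\cO_Z$ with $fw=w^2=0$. We take for $D$ the double line $[w]^2=0$ in $\PP(\cO_Z)=\PP^2$, which contains $Z$, and we set $x=[w]/[f]$.

\emph{Case 2: it is cyclic.} Then $\cO/I=k[x]/(x^2)$, and $\cO_Z$ is free over this ring with a basis $1,f$. We take for $D$ the projective line $\PP(\cO_Z)$ over $\cO/I$, and we set $w=xf$.

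In both cases $D$ satisfies the conditions of the gluing construction, and $w^2=0$. The chart $[f]\neq0$ of $D$ is $\Spec k[u,x]/(x^2)$, with $u=[1]/[f]$. For $a\in\cO_Z$ write $\lambda(a)=[a]/[f]$. Then $\lambda(wa)=x\mu(a)$ for a linear map $\mu\colon\cO_Z\to k[u]$ with $\mu(1)=1$.

Let $\theta$ be the diagonal matrix with entries $1$ and $1+w/t$. On our chart the quotient $E_K$ is
$$(a,b)\longmapsto\Big(\lambda(a),\ \lambda(b)+\frac xt\,\mu(b)\Big).$$
After the substitution $x=tz$, this formula is regular on $U=\Spec R[u,z]/(z^2)$. It is surjective there because $\lambda(f)=1$. So it defines a morphism $U\to X$, which sends $U_k$ into $Y$.

For $t=0$, both components factor through the two-dimensional quotient $V$ of $\cO_Z$ with basis $1,f$. Here $V=\cO_Z/(w)$ in Case 1 and $V=\cO_Z/(x)$ in Case 2. Hence $U_k$ maps to $\PP(V)\times\PP(V)\subset\Gr(F)$, with affine coordinates $u$ and
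$$v=\frac{u+z}{1+z\mu(f)}=u+z\,(1-u\mu(f)).$$
The polynomial $1-u\mu(f)$ is nonzero. So the schematic image of $U_k$ is the double diagonal $(v-u)^2=0$, which has bidegree $(2,2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The condition is sufficient by Proposition~\ref{prop:proper}. For necessity, we may pass to a geometric fiber. A plane cubic and a divisor of bidegree $(2,2)$ both have $h^1(\cO)=1$. So $H^1(\cO_Y)\neq0$ for the test families of Propositions~\ref{prop:three} and~\ref{prop:two}. Adding a trivial summand to $F$ and to $E_K$ gives a test family of the next rank with the same closure $X$. By Lemma~\ref{lem:test}, a singular point which is not seminormal prevents properness for all $\rho\geq3$. If it is not an ordinary cusp, it prevents properness for $\rho=2$ as well.
\end{proof}

\end{document}
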